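\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\title{Periodic discrete conformal maps and a three-term recurrence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\ord}{{\rm ord}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\maketitle

\section{Introduction.}

The cross-ratio equation arose in discrete surface theory \cite{BobP} and as a lattice
version of the Schwarzian KdV equation \cite{NijC}. With the convention
\[
[a:b:c:d]=\frac{(a-b)(c-d)}{(b-c)(d-a)},
\]
a {\em discrete conformal map} (DCM) of cross-ratio $q\neq0,1,\infty$ is a solution
$z:\Z^2\to\P^1$ of
\[
[z_{k,m+1}:z_{k,m}:z_{k+1,m}:z_{k+1,m+1}]=q .
\]
The four corners of each quadrilateral are then distinct. The map has period $n$ if
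$z_{k+n,m}=z_{k,m}$ for all $k,m$.

Hertrich-Jeromin, McIntosh, Norman and Pedit \cite{HMNP} proved that a generic periodic DCM
is determined, up to M\"obius transformations, by spectral data: a hyperelliptic curve, three
marked points and a line bundle. The map corresponds to a linear flow of the line bundle and
is given by a $\theta$-function formula. Conversely, all spectral data produce a DCM, possibly
with singularities, whose periodicity is a torsion condition on a generalised Jacobian. Our aim
is to give a simpler proof of this correspondence.

The proof in \cite{HMNP} attaches an eigenline bundle to every vertex of $\Z^2$ and compares
these bundles using a Lax equation and local expansions at the marked points. For the converse
it rebuilds the Lax matrices by means of a trace duality. None of these steps is needed here.
We use one line bundle and one principle: {\em in a suitable two-dimensional space of sections,
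a linear relation holds as soon as it holds at the two points over $\lambda=\infty$.} Applied to
an edge, this gives a scalar three-term recurrence. Applied to a quadrilateral, it gives the
identity
\[
\phi'=c\phi+d(1-r/\lambda)\psi ,
\]
in which $r$ is the cross-ratio of the quadrilateral. Both directions of the correspondence
follow by evaluating this identity over $\lambda=q$.

The spectral data, the use of the points over $\lambda=\infty$ and the $\theta$-function formula
are due to \cite{HMNP}, and our last step to that formula is the same classical
Baker--Akhiezer computation. Obtaining difference equations from dimension counts on a curve
goes back to Krichever \cite{Kri} and van Moerbeke \& Mumford \cite{vMM}; see \cite{BiaD} for
the discrete KP and KdV equations. Our recurrence is that of a periodic continued fraction.
Grosset \& Veselov \cite{GroV} relate such fractions to hyperelliptic Jacobians when the period
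is odd and the partial numerators have distinct zeros (here the zeros all coincide). The same
continuants appear in the proof of Liouville integrability of cross-ratio dynamics by Arnold,
Fuchs, Izmestiev \& Tabachnikov \cite{AFIT}. Other later treatments use dimers \cite{AGR}, or
construct finite genus solutions from integrable symplectic maps \cite{XCZ}.

Section 2 deals with a single row of the lattice and section 3 with the whole map. Theorems
\ref{th:direct} and \ref{th:theta} contain Proposition 3 and Theorem 1 of \cite{HMNP}. Theorem
\ref{th:inverse} is their Theorem 2, including its extension to irreducible singular curves.
Theorem \ref{th:direct} needs a non-degeneracy hypothesis, which is weaker than the genericity
assumed in \cite{HMNP} and allows singular spectral curves. The Appendix shows that generic
discrete curves exist. We use none of the results of \cite{HMNP}, and we do not discuss its
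section on dressing.

Two assumptions left implicit in \cite{HMNP} are made explicit here. First, an odd period
requires $\lambda=0$ to be a branch point. Second, a DCM may fold back on itself: any two
adjacent rows, repeated alternately, form a DCM. A single marked point $Q$ cannot record this,
so we allow one point $Q_m$ over $\lambda=q$ for each $m$. Without folds these points all coincide.

\section{Discrete Curves in $\P^1$.}

\subsection{Preliminaries.}\label{sec:prelim}

Let $\Sigma$ be a complete, reduced, irreducible curve of arithmetic genus $g\geq0$, and let
$\lambda:\Sigma\to\P^1$ be a morphism of degree two, unbranched over $1$ and $\infty$, with
involution $P\mapsto\tilde P$. Let $P_\infty,\tilde P_\infty$ be the poles of $\lambda$, let $O,S$
be smooth points with $\lambda(O)=0$, $\lambda(S)=1$, and let $\caL$ be a line bundle of degree
$g+1$. Throughout,
\[
t=1-\lambda^{-1}.
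\]

Unless stated otherwise, divisors are supported at smooth points with $\lambda\neq\infty$. We
regard $V(D)=\Gamma(\caL(-D))$ as a space of rational sections of $\caL$. The {\em value} of
$\psi\in V(D)$ is
\[
\psi|\infty=(\psi(P_\infty),\psi(\tilde P_\infty))\in\caL|P_\infty\oplus\caL|\tilde P_\infty\simeq\C^2 .
\]
A divisor $F$ of degree zero is {\em regular} if the value map $V(F)\to\C^2$ is bijective.

\begin{lem}\label{lem:RR}
Let $\deg F=0$. If the value map on $V(F)$ is injective or surjective, then $F$ is regular. In
that case the restriction of $V(F)$ to any fibre of $\lambda$ is bijective. In particular these
sections have no common zero, and for every smooth point $P$ we have $\dim V(F+P)=1$ and
$V(F+P+\tilde P)=0$.
\end{lem}
{\bf Proof.} Riemann--Roch gives $\dim V(F)\geq2$, so injectivity implies surjectivity. Suppose
$\psi,\psi'\in V(F)$ have independent values and $\phi\in V(F)$ is non-zero with value zero.
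Comparing leading terms at $\lambda=\infty$ shows that $\phi$ and $\lambda^j\psi,\lambda^j\psi'$
($0\leq j\leq N$) are $2N+3$ independent sections of $\caL(-F+NP_\infty+N\tilde P_\infty)$. But
for large $N$ this bundle has only $2N+2$. Finally, the fibres of $\lambda$ are linearly
equivalent and have length two, so restriction to each of them is injective and hence
bijective.$\Box$

\medskip
We call $(\Sigma,\lambda,\caL,O,S)$ {\em spectral data} if the zero divisor is regular. By the
lemma this says that $\caL(-P_\infty-\tilde P_\infty)$ is non-special.

Write $D\approx D'$ if $D-D'$ is the divisor of a rational function which is a unit at the
singular points and takes the same value at $P_\infty$ and $\tilde P_\infty$. Regularity, and the
subspace $V(D)|\infty\subset\C^2$, depend only on the $\approx$-class. For a smooth point $P$
with $\lambda(P)\neq0,\infty$, the function $1-\lambda(P)/\lambda$ has divisor
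$P+\tilde P-O-\tilde O$, so
\begin{equation}\label{eq:approx}
P+\tilde P\approx O+\tilde O .
\end{equation}

\begin{lem}\label{lem:edge}
Let $F$ be regular, let $X\in\{O,\tilde O\}$ and let $P$ be as in (\ref{eq:approx}). Let $\psi$
span $V(F+X)$, let $\psi'$ span $V(F+P)$, and put $F'=F+P-\tilde X$. Then $\psi'$ and
$(1-\lambda(P)/\lambda)\psi$ belong to $V(F')$, and $F'$ is regular if and only if $\psi,\psi'$
have independent values.
\end{lem}
{\bf Proof.} The first claim is read off from the divisors. If the values are independent, lemma
\ref{lem:RR} applies to $F'$. If not, $\psi'$ is a non-zero multiple of $\psi$, so $V(F')$ contains
$\psi/\lambda$, which has value zero.$\Box$

\medskip
Put $O_k=O$ for $k$ even and $O_k=\tilde O$ for $k$ odd, and define, for $k\in\Z$,
\[
F_0=0,\qquad F_{k+1}=F_k+S-\tilde O_k,\qquad G_k=F_k+O_k .
\]
Note that $G_{k+1}=F_k+S$. We say that the data {\em close after $n$ steps} if $O_n=O$ and
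$F_n\approx0$. Explicitly, this means that either
\begin{itemize}
\item[(a)] $n$ is even and $\frac n2(2S-O-\tilde O)\approx0$, or
\item[(b)] $n$ is odd, $O=\tilde O$ and $n(S-O)\approx0$.
\end{itemize}
In that case $F_{k+n}=F_k+F_n$ and $G_{k+n}=G_k+F_n$ for all $k$.

\subsection{The spectral data of a discrete curve.}

A discrete curve of period $n$ is an $n$-periodic sequence $z_k\in\P^1$ with $z_k\neq z_{k+1}$.
Choose $n$-periodic lifts $v_k\in\C^2$. Then $v_{k+1}=a_kv_k+b_kv_{k-1}$ with $b_k\neq0$, and we
deform this relation to
\begin{equation}\label{eq:rec}
\psi_{k+1}=a_k\psi_k+b_kt\,\psi_{k-1}.
\end{equation}
By induction $\psi_k=A_k\psi_0+B_k\psi_1$ for $k\geq1$, where $A_k,B_k$ are polynomials in $t$ with
\[
\deg A_k\leq k/2,\qquad \deg B_k\leq(k-1)/2,\qquad A_k(0)=0 .
\]
The {\em holonomy} is
\[
H(t)=\left(\begin{array}{cc}A_n&B_n\\A_{n+1}&B_{n+1}\end{array}\right).
\]
Since $v_k$ is periodic, $H(1)=I$, and therefore $\det H=\prod(-b_kt)=t^n$. The trace $\tau$ of $H$
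has degree at most $n/2$, and $\tau(0)=a_1\cdots a_n$. Put $\Delta=\tau^2-4t^n$. We call the
discrete curve {\em admissible} if
\[
\Delta(0)\neq0,\qquad \deg\Delta\geq n-1,\qquad \ord_{t=1}\Delta=2 .
\]

\noindent
{\bf Remark.} The holonomy of \cite{HMNP} is $T_{n-1}\cdots T_0$, where $T_kv_k=v_k$ and
$T_kv_{k+1}=tv_{k+1}$. If $\xi_{k+1}=T_k\xi_k$ and $\psi_k=\det(\xi_k,v_k)$, then
$\det(\xi_k,v_{k+1})=\psi_{k+1}$ and $\det(\xi_k,v_{k-1})=t\psi_{k-1}$, which gives (\ref{eq:rec}).
So $H$ is the same holonomy, written in the coordinates $x_j=\det(\xi,v_j)$, $j=0,1$. A discrete
curve is {\em generic} in the sense of \cite{HMNP} if its $n$ points are distinct and
$\Delta/(t-1)^2$ has $n-2$ distinct roots, none equal to $1$. Distinct points give $a_k\neq0$, so
generic curves are admissible.

\medskip
The eigenlines $(x_0:x_1)$ of $H(t)$ satisfy
\begin{equation}\label{eq:curve}
B_nx_1^2+(A_n-B_{n+1})x_0x_1-A_{n+1}x_0^2=0 .
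\end{equation}
Treat the coefficients as forms of degree $e=\lceil n/2\rceil$ on the $t$-sphere, so that
(\ref{eq:curve}) defines a curve in $\P^1\times\P^1$. Let $\Sigma$ be what remains after deleting
its vertical components, those on which $t$ is constant. Let $\caL$ be the pullback of $\caO(1)$
from the second factor. Let $O$ be the point $\lambda=0,\,x_0=0$ and $S$ the point
$\lambda=1,\,x_1=0$. A M\"obius transformation of the discrete curve does not change these data.
Let $\psi_0,\psi_1$ be the sections $x_0,x_1$ of $\caL$, and define $\psi_k$ for all $k\in\Z$ by
(\ref{eq:rec}). On $\Sigma$ the vector $(\psi_0,\psi_1)$ is an eigenvector of $H$. If $\mu$ is its
eigenvalue, then
\begin{equation}\label{eq:mu}
\psi_{k+n}=\mu\psi_k,\qquad \mu(\tau-\mu)=t^n .
\end{equation}

\begin{prop}\label{pp:data}
For an admissible discrete curve, $(\Sigma,\lambda,\caL,O,S)$ are spectral data which close after
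$n$ steps. The eigenvalue $\mu$ has divisor $F_n$ and equals $1$ over $\lambda=\infty$.
\end{prop}
{\bf Proof.} The discriminant of (\ref{eq:curve}) is $\Delta$, viewed as a form of degree $2e$. At
$t=\infty$ it vanishes to order $2e-\deg\Delta\leq1$ (for odd $n$ we have $\deg\Delta=n$). Each
vertical component contributes a square factor to $\Delta$, and there is one over $t=1$ because
$H(1)=I$. By admissibility there is none over $\lambda=0,1$, and $\Sigma$ is unbranched over
$\lambda=1,\infty$ and smooth over $\lambda=0$. It contains $O$ because $\deg B_n<e$, and $S$
because $A_{n+1}(0)=0$.

If the eigenvalues of $H$ were rational in $t$, they would be polynomials with product $t^n$.
Since $\tau(0)\neq0$ their degrees would be $0$ and $n$, contradicting $\deg\tau\leq n/2$. So
$\Sigma$ is reduced and irreducible. If its bidegree is $(2,d)$, then $\deg\caL=d$ and, by
adjunction, $g=d-1$. The two points over $\lambda=\infty$ have different coordinates $(x_0:x_1)$.
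Hence $\psi_0,\psi_1$ have independent values, and the zero divisor is regular by lemma
\ref{lem:RR}.

The eigenvalue $\mu$ has no poles off $\lambda=0$, so by (\ref{eq:mu}) it is a unit off
$\lambda=0,1$. We have $\mu(S)=A_n(0)=0$ and $\mu(\tilde S)=\tau(0)\neq0$, so (\ref{eq:mu}) gives
$\ord_S\mu=n$. The function $u=\mu^2/t^n$ satisfies $u+2+u^{-1}=\tau^2/t^n$, which is finite over
$\lambda=0$. So $u$ has neither a zero nor a pole there, and
\[
2(\mu)=2nS-n(O+\tilde O).
\]
For odd $n$ this forces $O=\tilde O$, and in either case $(\mu)=F_n$. Finally $\mu=1$ over
$\lambda=\infty$ since $H(1)=I$.$\Box$

\subsection{Recovering and closing the discrete curve.}

\begin{prop}\label{pp:recover}
For an admissible discrete curve every $F_k$ is regular, and $z_k=V(G_k)|\infty$ up to a M\"obius
transformation.
\end{prop}
{\bf Proof.} We claim that $\psi_k\in V(G_k)$. Since $\psi_{k+n}=\mu\psi_k$ and
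$G_{k+n}=G_k+(\mu)$, we may assume $k\geq0$. The claim holds for $G_0=O$ and $G_1=S$. Away from
$S$ it follows from (\ref{eq:rec}) by induction, because the pole divisor of $t$ is $O+\tilde O$ and
\[
G_{k+1}=G_k+S-O_k=G_{k-1}+2S-O-\tilde O .
\]
At $S$ we need $\ord_S\psi_k\geq k$. This holds for $k=jn$ and $k=jn+1$, since $\ord_S\mu=n$. It
follows for all smaller $k$ by descending induction, using
$b_kt\psi_{k-1}=\psi_{k+1}-a_k\psi_k$.

Choose the identification with $\C^2$ so that $\psi_0,\psi_1$ have values $v_0,v_1$. As $t=1$ over
$\lambda=\infty$, the value of $\psi_k$ is then $v_k$ for every $k$. So
$\psi_k,\psi_{k+1}\in V(F_k)$ have independent values, $F_k$ is regular, and $\psi_k$ spans
$V(G_k)$.$\Box$

\begin{prop}\label{pp:close}
Take any spectral data for which every $F_k$ is regular, and put $z_k=V(G_k)|\infty$. This
discrete curve has period $n$ if and only if the data close after $n$ steps. In that case its
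spectral data are the given ones, and $\mu$ has divisor $F_n$ and equals $1$ over $\lambda=\infty$.
\end{prop}
{\bf Proof.} By lemma \ref{lem:edge}, $z_k\neq z_{k+1}$. If the data close, then
$G_{k+n}\approx G_k$ and so $z_{k+n}=z_k$.

Conversely, suppose $z$ has period $n$. Choose periodic lifts $v_k$ and let $\psi_k\in V(G_k)$ have
value $v_k$. By lemma \ref{lem:edge} the sections $\psi_{k+1},\psi_k,t\psi_{k-1}$ all lie in
$V(F_k)$. Relation (\ref{eq:rec}) holds for their values, so it holds for the sections. Hence
\[
W_k=\psi_{k+n}\psi_{k+1}-\psi_{k+n+1}\psi_k
\]
satisfies $W_k=-b_ktW_{k-1}$. If $W_0\neq0$, then $\ord_SW_k=k+\ord_SW_0$. For large $k$ this
contradicts $\ord_SW_k\geq2k+n+1$, which follows from $\ord_S\psi_k\geq k$. So $W_k=0$, and
$\mu=\psi_{k+n}/\psi_k$ does not depend on $k$.

By lemma \ref{lem:RR} the pair $\psi_0,\psi_1$ generates $\caL$ at every point, and the pair
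$\mu\psi_0,\mu\psi_1$ generates $\caL(-F_n)$. The two pairs have the same values. So $\mu$ has
divisor $F_n$ and equals $1$ over $\lambda=\infty$. Moreover $\psi_0=\psi_n/\mu$ lies in $V(O_n)$ as
well as in $V(O)$. Since $V(O+\tilde O)=0$, we get $O_n=O$. Thus the data close.

Again by lemma \ref{lem:RR}, $(\psi_0:\psi_1)$ embeds every fibre of $\lambda$ in $\P^1$. Together
with $\lambda$ it therefore embeds $\Sigma$ in $\P^1\times\P^1$. The image is a double cover of the
$t$-sphere and satisfies (\ref{eq:curve}). That equation is non-trivial, since $\mu$ vanishes at $S$
but not at $\tilde S$ and so $H$ is not scalar. Hence the image is the non-vertical part of
(\ref{eq:curve}), and $\caL,O,S$ agree with their counterparts there.$\Box$

\section{Discrete Conformal Maps.}

Here is the identity which links the cross-ratio to the function $\lambda$.

\begin{lem}\label{lem:quad}
Let $X\in\{O,\tilde O\}$, and suppose that $F$ and $F'=F+S-\tilde X$ are regular. Take non-zero
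sections
\[
\psi\in V(F+X),\quad\psi'\in V(F+S),\quad\phi\in V(F),\quad\phi'\in V(F'),
\]
whose values span the lines $z,z',y,y'$ respectively, and suppose $z\neq y\neq y'$. Then
\begin{equation}\label{eq:key}
\phi'=c\phi+d(1-r/\lambda)\psi,\qquad r=[y:z:z':y'],
\end{equation}
for constants $c$ and $d\neq0$. If $y'\neq z$, then also $c\neq0$.
\end{lem}
{\bf Proof.} Call the values $v,v',u,u'$. By lemma \ref{lem:edge} $z\neq z'$, so we can write
$u'=av'+bv=cu+dv$. Then $d\neq0$, and $c=0$ only if $y'=z$. Comparing values in $V(F')$ and in
$V(F)$ gives
\[
\phi'=a\psi'+bt\psi,\qquad a\psi'+b\psi=c\phi+d\psi .
\]
Hence $\phi'=c\phi+(d-b/\lambda)\psi$. By Cramer's rule,
\[
\frac bd=\frac{\det(v',u')}{\det(v',v)}\cdot\frac{\det(u,v)}{\det(u,u')}=[y:z:z':y'].\quad\Box
\]

Given spectral data and smooth points $Q_m$ ($m\in\Z$) over $\lambda=q$, define
\[
F_{k,0}=F_k,\qquad F_{k,m+1}=F_{k,m}+Q_m-\tilde O_{k+m},\qquad G_{k,m}=F_{k,m}+O_{k+m}.
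\]
Then $F_{k+1,m}=F_{k,m}+S-\tilde O_{k+m}$ for every $m$. Using (\ref{eq:approx}) we also have
\begin{equation}\label{eq:nbrs}
\begin{array}{ll}
G_{k+1,m}=F_{k,m}+S,\qquad&G_{k-1,m}\approx F_{k,m}+\tilde S,\\
G_{k,m+1}=F_{k,m}+Q_m,\qquad&G_{k,m-1}\approx F_{k,m}+\tilde Q_{m-1}.
\end{array}
\end{equation}
We call the vertex $(k,m)$ regular if $F_{k,m}$ is regular. The correspondence between maps and
spectral data is the formula
\begin{equation}\label{eq:z}
z_{k,m}=V(G_{k,m})|\infty .
\end{equation}

\begin{thm}\label{th:direct}
Let $z$ be a DCM of period $n$ and cross-ratio $q$. Suppose that the row $m=0$ is admissible and
that $\Delta$ has at most a simple zero at $\lambda=q$; both hold if the row is generic. Let
$(\Sigma,\lambda,\caL,O,S)$ be the spectral data of this row. Then there are smooth points $Q_m$
over $q$ for which every vertex is regular and, up to a M\"obius transformation, $z$ is given by
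(\ref{eq:z}). The spectral data of row $m$, based at $z_{k,m}$, are
\[
(\Sigma,\lambda,\caL(-F_{k,m}),O_{k+m},S).
\]
Moreover $Q_m=Q_{m-1}$ unless $z_{0,m+1}=z_{0,m-1}$. So if $z$ has no such fold, or if $q$ is a
branch point, it is determined up to M\"obius transformations by $(\Sigma,\lambda,\caL,O,S,Q)$,
where $Q=Q_0$.
\end{thm}
{\bf Proof.} The hypothesis on $\Delta$ makes $\Sigma$ smooth over $q$. Proposition
\ref{pp:recover} gives regularity and (\ref{eq:z}) on row $0$. Assume them on row $m\geq0$. Choose
periodic lifts $v_{k,m}$ and $v_{k,m+1}$, and let $\psi_k\in V(G_{k,m})$ and $\phi_k\in V(F_{k,m})$
be the sections with these respective values. Since $F_{k+n,m}=F_{k,m}+(\mu)$, comparing values
gives $\phi_{k+n}=\mu\phi_k$. By lemma \ref{lem:quad},
\[
\phi_{k+1}=c_k\phi_k+d_k(1-q/\lambda)\psi_k,\qquad c_k\neq0 .
\]
Near the fibre $\lambda=q$ the bundles $\caL(-F_{k,m})$, $k\in\Z$, coincide. On that fibre, with its
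multiplicity, we therefore have $\phi_{k+1}=c_k\phi_k$ and so
\[
(\mu-c)\phi_0=0,\qquad c=c_0\cdots c_{n-1}.
\]
If $\phi_0$ had no zero on the fibre, then $\mu-c$ and its conjugate $\tilde\mu-c$ would be
divisible by $\lambda-q$ there. Then $\Delta=(\mu-\tilde\mu)^2$ would have a multiple zero at
$\lambda=q$, which is excluded. So $\phi_0$ vanishes at a point $Q_m$ of the fibre, and hence so
does every $\phi_k$. That is,
\[
\phi_k\in V(F_{k,m}+Q_m)=V(G_{k,m+1}).
\]
Now $\phi_k,\phi_{k+1}\in V(F_{k,m+1})$ have independent values, so $F_{k,m+1}$ is regular by lemma
\ref{lem:RR}, and (\ref{eq:z}) holds on row $m+1$.

The reflected map $z_{k,-m}$ has the same cross-ratio and the same row $0$, so the same induction
yields points $Q'_0,Q'_1,\ldots$ for it. Put $Q_{-1-j}=\tilde Q'_j$. By (\ref{eq:approx}) the two
sets of divisors agree up to $\approx$, which settles the rows $m<0$.

The statement about the data based at $z_{k,m}$ is proposition \ref{pp:close}, applied to those
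data. Finally, if $Q_m\neq Q_{m-1}$ then $Q_m=\tilde Q_{m-1}$, and (\ref{eq:nbrs}) gives
$z_{0,m+1}=z_{0,m-1}$.$\Box$

\medskip
For $m=0$ the section $\phi_0$ is the linear form $\det(\xi,v_{0,1})$. So $Q$ is the point
$(q,z_{0,1})$ of the spectral curve, as in \cite{HMNP}.

\subsection{The $\theta$-function formula.}

Let $\Sigma$ be smooth. Cut it open along a canonical homology basis $a_j,b_j$ which avoids the
marked points, and take all paths in the cut surface. Let $\omega_1,\ldots,\omega_g$ be the
normalised holomorphic differentials, $\caA$ the Abel map with base point $B$, and $\kappa$ the
vector of Riemann constants. For $g=0$ put $\theta=1$. Let $\omega_{g+1}$ be the differential with
zero $a$-periods whose only poles are simple ones at $P_\infty,\tilde P_\infty$, with residues
$1/2\pi i,-1/2\pi i$. Let $\Lambda'\subset\C^{g+1}$ be the lattice of periods of
$(\omega_1,\ldots,\omega_{g+1})$ on $\Sigma-\{P_\infty,\tilde P_\infty\}$.

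For a chain $\gamma$ with boundary $E$, let $\eta_E$ be the differential with zero $a$-periods and
at most simple poles, whose residues are the coefficients of $E$ divided by $2\pi i$. We use three
classical facts; see \cite[Ch.~2]{GriH} for the first two and \cite[Ch.~V]{Ser} for the third.
\begin{itemize}
\item[(i)] {\em Riemann's theorem.} If the class of a degree $g$ divisor $D$ contains exactly one
positive divisor, that divisor is the zero divisor of $\theta(\caA(P)-\caA(D)-\kappa)$. The
function $\theta(\caA(P)+u)$ is unchanged around $a_j$. Around $b_j$ it is multiplied by
$\exp(-2\pi iu_j)$ times a factor independent of $u$.
\item[(ii)] {\em Reciprocity.} $\oint_{b_j}\eta_E=\int_\gamma\omega_j$ and
$\int_{\tilde P_\infty}^{P_\infty}\eta_E\equiv\int_\gamma\omega_{g+1}\bmod\Z$.
\item[(iii)] {\em Abel's theorem for the generalised Jacobian $\C^{g+1}/\Lambda'$.} We have
$E\approx0$ if and only if $\int_\gamma(\omega_1,\ldots,\omega_{g+1})\in\Lambda'$.
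\end{itemize}

Let $\gamma_{k,m}$ be a chain with boundary $E_{k,m}=G_{k,m}-O$, and put
\[
\alpha'_{k,m}=(\alpha_{k,m},\alpha_{g+1}(k,m))=\int_{\gamma_{k,m}}(\omega_1,\ldots,\omega_{g+1})
\in\C^g\times\C .
\]
A step in $k$ adds the integral from $O_{k+m}$ to $S$, and a step in $m$ adds the integral from
$O_{k+m}$ to $Q_m$. Let $\sigma$ span $V(O)$ and write its divisor as $O+D$. Here $D$ may contain
$P_\infty$ or $\tilde P_\infty$.

\begin{thm}\label{th:theta}
Up to a M\"obius transformation, (\ref{eq:z}) is given at every regular vertex by
\[
z_{k,m}=\exp[2\pi i\alpha_{g+1}(k,m)]\,
\frac{\theta(\caA(P_\infty)+\alpha_{k,m}-\caA(D)-\kappa)}
{\theta(\caA(\tilde P_\infty)+\alpha_{k,m}-\caA(D)-\kappa)} .
\]
If all vertices are regular, as they are for the maps of theorem \ref{th:direct}, then $z$ has
period $n$ if and only if $\alpha'_{k+n,m}\equiv\alpha'_{k,m}\bmod\Lambda'$ for all $k,m$. When $n$
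is even or $O=\tilde O$, it is enough to check one vertex.
\end{thm}
{\bf Proof.} Since $V(O)$ and $V(G_{k,m})$ are one-dimensional, (i) applies to $D$ and to
$D-E_{k,m}$. The multivalued section $\rho=\sigma/\theta(\caA(P)-\caA(D)-\kappa)$ thus has divisor
$O$. By (i) and (ii),
\[
\psi=\exp\Big(2\pi i\int_B^P\eta_{E_{k,m}}\Big)\,\theta(\caA(P)+\alpha_{k,m}-\caA(D)-\kappa)\,\rho
\]
is single-valued and non-zero, and its divisor is at least $E_{k,m}+O$. So it spans $V(G_{k,m})$.
Trivialise the two fibres over $\lambda=\infty$ by $\rho$, which does not depend on $k,m$. By (ii),
the ratio $\psi(P_\infty)/\psi(\tilde P_\infty)$ is then the stated formula.

By (iii) the congruence says that $G_{k+n,m}\approx G_{k,m}$, which implies $z_{k+n,m}=z_{k,m}$.
Conversely, if $z$ has period $n$ then the data close, by proposition \ref{pp:close}. Whenever
$O_n=O$ we have $G_{k+n,m}-G_{k,m}=F_n$ for all $k,m$, and the remaining claims follow.$\Box$

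\subsection{From spectral data to discrete conformal maps.}

\begin{thm}\label{th:inverse}
Let $(\Sigma,\lambda,\caL,O,S)$ be any spectral data, with $\Sigma$ possibly singular, and let $Q$ be
a smooth point with $q=\lambda(Q)\neq0,1,\infty$. Put $Q_m=Q$, and define $z_{k,m}$ by (\ref{eq:z})
wherever the right side is a line.
\begin{itemize}
\item[(1)] The map $z$ is defined at each regular vertex and at its four neighbours. Such a
neighbour is regular if and only if its image differs from that of the vertex.
\item[(2)] Every quadrilateral with regular vertices has cross-ratio $q$. So $z$ is a DCM exactly
when every $\caL(-F_{k,m}-P_\infty-\tilde P_\infty)$ is non-special.
\item[(3)] If the data close after $n$ steps, that is, if (a) or (b) of section \ref{sec:prelim}
holds, then $z$ has period $n$. Conversely, if $z$ is a DCM of period $n$, then the data close after
$n$ steps and $(\Sigma,\lambda,\caL,O,S,Q)$ are the spectral data of $z$.
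\end{itemize}
\end{thm}
{\bf Proof.} (1) Use (\ref{eq:nbrs}) and lemmas \ref{lem:RR} and \ref{lem:edge}, with $X=O_{k+m}$ and
$P=S,\tilde S,Q,\tilde Q$.

(2) Apply lemma \ref{lem:quad} with $F=F_{k,m}$ and $X=O_{k+m}$, taking $\phi$ to span $V(F+Q)$ and
$\phi'$ to span $V(F'+Q)$. The lines $z,z',y,y'$ are then the corners of the quadrilateral, and
adjacent corners are distinct by (1). As sections of $\caL(-F)$ near $Q$, both $\phi$ and $\phi'$
vanish at $Q$. The section $\psi$ does not, since it is not a multiple of $\phi$. Evaluating
(\ref{eq:key}) at $Q$ gives $r=q$. So $z$ is a DCM if all vertices are regular. Conversely, if $z$ is
a DCM then adjacent points are distinct, and by (1) regularity spreads from the origin to every
vertex.

(3) If the data close, then $G_{k+n,m}\approx G_{k,m}$ for all $k,m$. The converse is proposition
\ref{pp:close} applied to row $0$, together with $z_{0,1}=V(Q)|\infty$, which identifies $Q$ with the
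point $(q,z_{0,1})$.$\Box$

\bigskip\bigskip\noindent
{\large\textbf{Appendix: Generic discrete curves exist.}}

\medskip\noindent
Let $n\geq4$. We prescribe the trace of the holonomy and then apply proposition \ref{pp:close}. Put
\[
\tau=2+n(t-1)+c(t-1)^2,\qquad \Delta=\tau^2-4t^n .
\]
Then $\Delta(1)=\Delta'(1)=0$. For all but finitely many $c$ we have $\Delta''(1)\neq0$,
$\Delta(0)\neq0$ and $\deg\Delta=n$. Write $t=s^2$, so that $\Delta=(\tau-2s^n)(\tau+2s^n)$. A multiple
root $t\neq0,1$ of $\Delta$ makes $c$ a critical value of one of the two rational functions
\[
\frac{\pm2s^n-2-n(s^2-1)}{(s^2-1)^2}.
\]
So we may choose $c$ such that $\Delta/(t-1)^2$ has $n-2$ distinct roots, none equal to $0$ or $1$.

Let $\Sigma$ be the smooth complete curve $\nu^2=\Delta/(t-1)^2$, and put $\mu=(\tau+(t-1)\nu)/2$. Then
$\mu(\tau-\mu)=t^n$, and $\mu=1$ over $\lambda=\infty$. Let $S$ be the zero of $\mu$ over $\lambda=1$ and
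let $O$ be a point over $\lambda=0$. Since $\deg\tau\leq n/2$ and $\tau(0)\neq0$, the computation in
proposition \ref{pp:data} gives $O_n=O$ and $(\mu)=F_n$. Choose $\caL$ off $n$ translates of the
$\theta$-divisor, so that $F_0,\ldots,F_{n-1}$, and hence all $F_k$, are regular. Proposition
\ref{pp:close} now gives a discrete curve of period $n$ whose holonomy has eigenvalue $\mu$, and
therefore trace $\tau$.

Thus the genericity conditions on $\Delta$ define a non-empty Zariski open subset of the irreducible
variety of discrete curves of period $n$. This subset meets the open set where all $n$ points are
distinct, so generic curves are dense.

\begin{thebibliography}{99}

\bibitem{AGR} N.~Affolter, T.~George \& S.~Ramassamy, {\em Integrable dynamics in projective geometry
via dimers and triple crossing diagram maps on the cylinder}, arXiv:2108.12692.

\bibitem{AFIT} M.~Arnold, D.~Fuchs, I.~Izmestiev \& S.~Tabachnikov, {\em Cross-ratio dynamics on ideal
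polygons}, Int. Math. Res. Not. (2022), no.~9, 6770--6853.

\bibitem{BiaD} M.~Bia{\l}ecki \& A.~Doliwa, {\em The discrete KP and KdV equations over finite fields},
arXiv:nlin/0302064.

\bibitem{BobP} A.~Bobenko \& U.~Pinkall, {\em Discrete isothermic surfaces}, J. reine angew. Math. 475
(1996), 187--208.

\bibitem{GriH} P.~Griffiths \& J.~Harris, {\em Principles of algebraic geometry}, Wiley, 1978.

\bibitem{GroV} M.-P.~Grosset \& A.~P.~Veselov, {\em Periodic continued fractions and hyperelliptic
curves}, arXiv:math/0701932.

\bibitem{HMNP} U.~Hertrich-Jeromin, I.~McIntosh, P.~Norman \& F.~Pedit, {\em Periodic discrete conformal
maps}, J. reine angew. Math. 534 (2001), 129--153. Numbering follows arXiv:math/9905112.

\bibitem{Kri} I.~M.~Krichever, {\em Algebraic curves and non-linear difference equations}, Russian Math.
Surveys 33:4 (1978), 255--256.

\bibitem{vMM} P.~van Moerbeke \& D.~Mumford, {\em The spectrum of difference operators and algebraic
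curves}, Acta Math. 143 (1979), 93--154.

\bibitem{NijC} F.~Nijhoff \& H.~Capel, {\em The discrete Korteweg--de Vries equation}, Acta Appl. Math.
39 (1995), 133--158.

\bibitem{Ser} J.-P.~Serre, {\em Algebraic groups and class fields}, Springer, 1988.

\bibitem{XCZ} X.~Xu, C.~Cao \& G.~Zhang, {\em Finite genus solutions to the lattice Schwarzian
Korteweg--de Vries equation}, arXiv:2004.08689.

\end{thebibliography}

\end{document}
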